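\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\ovl}{\overline}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

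\title[Uniform existential definitions of prime divisors]{Uniform existential definitions of prime divisors in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely generated field extensions $F/K$ in any number of variables. The base field $K$ is either any field of positive characteristic and finite transcendence degree, or finitely generated over $\qq$, or finitely generated over a large field which is neither algebraically closed nor real closed. We show that a single existential formula defines, as its parameters vary, the valuation rings of all prime divisors of $F/K$. This extends a theorem of Becher, Daans and Dittmann on curves over global fields and over certain large fields. In the first case, where $K$ may be algebraically closed, the coordinate rings of normal affine models are existentially definable as well. Only the second case uses a local-global principle.

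\medskip\noindent
{\sc Classification (MSC 2020):} 12L05, 12L99, 12F20, 12J20.
\end{abstract}
\maketitle

\section{Introduction}

A subset of a field $F$ is \emph{existentially definable}, or \emph{diophantine}, if it is the projection to one coordinate of the solution set in some $F^m$ of a finite system of polynomial equations over $F$. A collection of subsets is \emph{uniformly existentially definable} if one such system serves for all its members, with only the coefficients changing.

Valuation rings are the basic test case for these notions. Since the work of Denef \cite{Den78} and Pheidas \cite{Phe91}, defining them existentially has been the usual route to Hilbert's 10th Problem over function fields. Uniform definitions are needed as soon as one wants to quantify over valuations, as in \cite{Rum80,DP23}.

For a function field in one variable $F/K$, the results closest to ours concern the valuation rings of $F$ containing $K$:
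\begin{itemize}
\item Becher, Daans and Dittmann \cite[Theorem I]{BDD} proved that they are uniformly existentially definable if $K$ is a global field, or if $K$ is large and $K(\sqrt{-1})$ has a separable quadratic extension.
\item Daans \cite[Theorem I]{Daa25b} proved that each of them is existentially definable if $K$ is large and $K(\sqrt{-1})$ is not algebraically closed. This statement does not include uniformity.
\item Miller and Shlapentokh \cite{MS22} obtained the same non-uniform conclusion for algebraic extensions $K$ of $\qq$ inside $\qq_p$, for $p$ odd.
\end{itemize}
Here $K$ is \emph{large} if every $K$-curve with a smooth rational point has infinitely many rational points. For extensions $F/K$ of higher transcendence degree $d$, the corresponding objects are the \emph{prime divisors} of $F/K$. These are the discrete valuations which are trivial on $K$ and whose residue field has transcendence degree $d-1$ over $K$. For finitely generated fields, Dittmann and Pop \cite[Theorem 1.3]{DP23} gave a uniform first-order definition of them, leaving aside its quantifier complexity. In characteristic $2$ and dimension greater than $3$ their result assumes resolution of singularities.

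Our main result is the following.

\begin{thmI}[Theorems \ref{T:charp}, \ref{T:large} and \ref{T:Q}]
Let $K$ be a field satisfying one of the following conditions:
\begin{enumerate}[$(a)$]
\item $K$ has characteristic $p>0$ and finite transcendence degree over $\ff_p$.
\item $K$ is finitely generated over $\qq$.
\item $K$ is finitely generated over a large field $K_0$ such that $K_0(\sqrt{-1})$ is not algebraically closed.
\end{enumerate}
Let $F/K$ be a finitely generated field extension. Then the valuation rings of the prime divisors of $F/K$ are uniformly existentially definable. The same holds for the valuations of higher rank obtained by composing prime divisors.
\end{thmI}

In one variable, Theorem~I contains \cite[Theorem I]{BDD} and adds uniformity to \cite[Theorem I]{Daa25b}. It also covers base fields such as $\qq(s)$, $\qq_p(s)$ and $\ff_p(\!(r)\!)(s)$, which are neither global nor large. Condition $(a)$ makes no arithmetic assumption. It applies to every algebraic extension of a global function field, including the algebraic closure, over which no quadratic form or division algebra is available to detect a valuation. In several variables, the uniformity extends over all prime divisors, and not only over those lying on a given model. For finitely generated fields we need no resolution of singularities.

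In case $(a)$ the proof gives more.

\begin{thmII}[Theorem \ref{T:rings}]
Let $K$ be a field of positive characteristic and finite transcendence degree, and let $F/K$ be finitely generated. Every integrally closed finitely generated $K$-algebra with fraction field $F$ is existentially definable in $F$. If $F/K$ has transcendence degree $1$, then these rings are uniformly existentially definable.
\end{thmII}

For these base fields, this replaces the universal-existential definitions of \cite[Theorem III]{BDD} by existential ones. Fehm \cite{Feh26} recently obtained an existential definition of $K[T]$ in $K(T)$ for $K$ algebraic over $\ff_p$, by an argument resting on the finiteness of certain Tate--Shafarevich groups. Pasten and Vidaux \cite{PV26} have results of the same kind for global function fields. Our proof is independent of these.

Some restriction on $K$ is needed in Theorem~I, as noted in \cite{Daa25b}. Example~\ref{E:infinite} shows that the finiteness assumption cannot be omitted from any of $(a)$, $(b)$, $(c)$. We do not obtain an analogue of $(a)$ in characteristic $0$. In particular, our arguments do not decide the cases where $K$ is $\qq^{\rm ab}$, $\ovl{\qq}$ or $\ovl{\qq}(s)$, and they do not cover all the fields of \cite{MS22}.

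The three cases share one reduction. It suffices to treat valuations $w$ of maximal rank, and for these it suffices to place each finitely generated subalgebra of $\OO_w$ inside a diophantine subset of $\OO_w$ of bounded complexity.

In case $(a)$ we do this with an equation in additive polynomials. The boundedness of its solutions is the phenomenon familiar from wound unipotent groups \cite{Oes84}. We construct solutions by manipulating the digits of exponents, in the spirit of \cite{Chr79}. The one substantial input is the existential definability of Frobenius orbits \cite{ES17,Daa25a}, which goes back to \cite{Phe91}.

In case $(c)$ we count coefficients as in the theorem of Tsen and Lang, and then apply Hensel's Lemma. This replaces the local-global principles from patching used in \cite{BDD,Daa25b}. We keep from those articles the passage from $K(\!(\varepsilon)\!)$ to $K$. We also use a curve of high genus to produce constants, as in \cite{Koe02}, and a Pell equation to produce polynomials of every degree, as in \cite{Den78}.

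Case $(b)$ follows the established method. It uses the quadratic splitting sets of \cite{Poo09,Dit18,Daa22,BDD} and the local-global principles of Kato, Jannsen and Kerz--Saito, in the form given in \cite{BDD,DP23}.

\smallskip
The article is organised as follows. Section 2 fixes terminology, and Section 3 contains the common reduction. Section 4 studies the additive equation, and Section 5 derives case $(a)$ and Theorem~II from it. Section 6 treats case $(c)$ and Section 7 treats case $(b)$; each of these two depends only on Sections 2 and 3.

\section{Diophantine families and valuations}

We work in the language of rings, and formulas may contain parameters. A \emph{diophantine family} in a field $F$ is a collection of subsets of the form
\[
\{x\in F\mid F\models\varphi(x,a)\},\qquad a\in F^m,
\]
where $\varphi$ is a fixed existential formula. Thus a collection of subsets of $F$ is uniformly existentially definable if and only if it is contained in a diophantine family. Finitely many diophantine families are always contained in a single one.

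For $S,S'\subseteq F$ and $\pi\in F$, we write $S+S'$ and $S\cdot S'$ for the sets of sums and of products of one element of $S$ with one element of $S'$, and we set
\[
L_\pi(S)=\left\{\frac{x}{1+\pi y}\;\middle|\; x,y\in S,\ 1+\pi y\neq 0\right\}.
\]
If $S$ and $S'$ run through diophantine families and $\pi$ runs through $F$, then each of these sets runs through a diophantine family.

The valuation ring, maximal ideal, value group, residue field and henselisation of a valuation $w$ on $F$ are denoted by $\OO_w$, $\mfm_w$, $wF$, $Fw$ and $F_w$. Residues are indicated by a bar. Note that $L_\pi(S)\subseteq\OO_w$ whenever $S\subseteq\OO_w$ and $\pi\in\mfm_w$.

To a monic polynomial $g\in F[T]$ of degree $n\geq2$ we attach forms $Q^g_j$ of degree $n^j$ in $2^j$ variables, for $j\geq1$. We set $Q^g_1(X,Y)=Y^ng(X/Y)$, and then
\[
Q^g_{j+1}(X,Y)=Q^g_1\big(Q^g_j(X),Q^g_j(Y)\big),
\]
where $X$ and $Y$ are now tuples of length $2^j$.

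\begin{lem}\label{L:forms}
Let $w$ be a valuation on $F$ such that $g\in\OO_w[T]$ and $\ovl g$ has no root in $Fw$. Then $w(Q^g_j(z))=n^j\min_i w(z_i)$ for all $j\geq 1$ and $z\in F^{2^j}$.
\end{lem}
\begin{proof}
If $\min\{w(x),w(y)\}=0$, then the residue of $Q_1^g(x,y)$ is $\ovl y^{\,n}\,\ovl g(\ovl x/\ovl y)$ when $\ovl y\neq0$, and $\ovl x^{\,n}$ otherwise. It is nonzero in both cases. The case $j=1$ follows by homogeneity, and the general case by induction.
\end{proof}

\section{From flags to prime divisors}

Throughout this section, $F/K$ is a finitely generated extension of transcendence degree $d\geq1$. Recall that the valuation ring of a prime divisor of $F/K$ is a localisation of a finitely generated $K$-algebra. Conversely, every prime of height one of a normal affine model of $F/K$ yields a prime divisor; see \cite[Chapter VI, \S14]{ZS}.

We call the trivial valuation the \emph{$0$-divisor} of $F/K$. An \emph{$(r+1)$-divisor} is the composition of an $r$-divisor $w$ with a prime divisor of $Fw/K$. For an $r$-divisor $w$, the value group is $\zz^r$ with the lexicographic order, so $\mfm_w$ is principal. The extension $Fw/K$ is finitely generated of transcendence degree $d-r$. We call the $d$-divisors \emph{flags}. If $K$ is finitely generated over a subfield $K_0$, then every $r$-divisor of $F/K$ is an $r$-divisor of $F/K_0$.

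We say that a diophantine family $\DD$ \emph{captures} a flag $w$ if, for every finitely generated $K$-subalgebra $A\subseteq\OO_w$, there exists $D\in\DD$ with $A\subseteq D\subseteq\OO_w$.

\begin{prop}\label{P:reduction}
Assume that one diophantine family captures all flags of $F/K$. Then the valuation rings of the $r$-divisors of $F/K$, for $0\leq r\leq d$, are uniformly existentially definable.
\end{prop}
\begin{proof}
For a subring $A\subseteq\OO_w$, let $A_{(w)}$ denote its localisation at $A\cap\mfm_w$. We first prove the following by descending induction on $r\in\{1,\dots,d\}$.

\smallskip
\emph{Claim. There is a diophantine family $\DD_r$ such that, for every $r$-divisor $w$ and every finitely generated $K$-subalgebra $A\subseteq\OO_w$, some $D\in\DD_r$ satisfies $A_{(w)}\subseteq D\subseteq\OO_w$.}

\smallskip
Given $w$ and $A$, we may enlarge $A$ so that its image $\ovl A$ in $Fw$ has fraction field $Fw$. Let $\mfp=A\cap\mfm_w$, let $\pi$ generate $\mfm_w$, and set $A'=A[\pi^{-1}\mfp]$. This is again a finitely generated $K$-subalgebra of $\OO_w$.

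Suppose that $r=d$. Take $D$ in the given family with $A'\subseteq D\subseteq\OO_w$. As $Fw/K$ is finite, $\mfp$ is a maximal ideal. For $b\in A\setminus\mfp$ we can thus write $bc=1+\pi y$ with $c\in A$ and $y\in A'$. Then $a/b=ac/(1+\pi y)$ for every $a\in A$. Hence $A_{(w)}\subseteq L_\pi(D)\subseteq\OO_w$.

Suppose that $r<d$. Choose $g\in\ovl A\setminus\{0\}$ such that $\ovl A[g^{-1}]$ is normal and contains the image of $A'$. This ring has positive dimension, so it has infinitely many primes of height one. Two of them yield prime divisors $u_1,u_2$ of $Fw/K$. Let $w_i$ be the composition of $w$ with $u_i$, and let $\mfp_i=A\cap\mfm_{w_i}$. Then $A'\subseteq\OO_{w_i}\subseteq\OO_w$, the ring $\OO_{u_i}$ is the localisation of $\ovl A$ at $\mfp_i/\mfp$, and there exists $h\in\mfp_1\setminus\mfp_2$. By induction we find $D_1,D_2\in\DD_{r+1}$ with $A'_{(w_i)}\subseteq D_i\subseteq\OO_{w_i}$.

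Let $a\in A$ and $b\in A\setminus\mfp$. For large $N$ we have $\ovl h^N/\,\ovl b\in\OO_{u_1}$. Hence $bc=sh^N+\pi y$ for some $c\in A$, $s\in A\setminus\mfp_1$ and $y\in A'$. It follows that
\[
\frac ab=\frac{(ac/s)\,h^{-N}}{1+\pi\,(y/s)\,h^{-N}},
\]
where $ac/s,\,y/s\in D_1$ and $h^{-N}\in D_2$. Therefore $A_{(w)}\subseteq L_\pi(D_1\cdot D_2)\subseteq\OO_w$. This proves the claim.

We now prove the statement by ascending induction on $r$, the case $r=0$ being trivial. Let $w$ be the composition of an $(r-1)$-divisor $w'$ with a prime divisor $u$ of $Fw'/K$. Since $\OO_u$ is a localisation of a finitely generated $K$-algebra, there is a finitely generated $K$-algebra $A\subseteq\OO_w$ such that $A_{(w)}$ maps onto $\OO_u=\OO_w/\mfm_{w'}$. With $D\in\DD_r$ as in the claim and a generator $\pi'$ of $\mfm_{w'}$, we obtain $\OO_w=D+\pi'\OO_{w'}$.
\end{proof}

We will twice reduce a question on constants to the case of one variable. Given a transcendence basis $x_1,\dots,x_d$ of $F/K$, we write
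\[
K_j=K(x_i\mid i\neq j)\qquad\text{for } 1\leq j\leq d.
\]
Each $F/K_j$ is a function field in one variable.

\begin{lem}\label{L:Kj}
An element of $F$ which is algebraic over every $K_j$ is algebraic over $K$.
\end{lem}
\begin{proof}
Its minimal polynomial over $K_j$ stays irreducible over $K_j(x_j)=K(x_1,\dots,x_d)$. Hence its minimal polynomial over the latter field has coefficients in $\bigcap_jK_j=K$.
\end{proof}

Before verifying the hypothesis of Proposition~\ref{P:reduction} in our three cases, we note that its conclusion fails for general $K$.

\begin{ex}\label{E:infinite}
Let $k$ be any field, let $K=k(c_1,c_2,\dots)$ be purely transcendental on infinitely many generators, and let $F=K(T)$. No valuation ring $\OO$ with $K\subseteq\OO\subsetneq F$ is definable in $F$ by any first-order formula with parameters. To see this, fix $f\in F\setminus\OO$, and take $n$ such that $f$ and the parameters lie in $k(T,c_1,\dots,c_n)$. The automorphism of $F$ which sends $c_{n+1}$ to $c_{n+1}+f$ and fixes $k$ and all other generators fixes the parameters, but it does not preserve $\OO$.
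\end{ex}

\section{Additive equations}

Let $F$ be a field of characteristic $p>0$. Let $q=p^k\geq3$ and $B=q-2$. For $t\in F$ we consider the equation
\begin{equation}\label{E:additive}
\sum_{i=0}^{B}t^iz_i^{\,q}\;=\;c+\sum_{i=0}^{B}h_iz_i .
\end{equation}
For $S\subseteq F$, let $W_t(S)$ be the set of all $z_B\in F$ for which there exist $z_0,\dots,z_{B-1}\in F$ and $c,h_0,\dots,h_B\in S$ satisfying \eqref{E:additive}. For fixed $h_0,\dots,h_B$, the solutions $(c,z_0,\dots,z_B)$ form an $\ff_p$-vector space.

We call $t$ a \emph{coordinate} at a valuation $w$ of $F$ if there exist an extension $(F',w')$ of the valued field $(F,w)$ and an element $\tau$ of a perfect subfield of $\OO_{w'}$ such that $t-\tau$ is a nonzero generator of $\mfm_{w'}$. In this case $t\in\OO_w$. Any nonzero generator of $\mfm_w$ is a coordinate at $w$.

\begin{lem}\label{L:bounded}
If $t$ is a coordinate at $w$ and $S\subseteq\OO_w$, then $W_t(S)\subseteq\OO_w$.
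\end{lem}
\begin{proof}
After extending $(F,w)$, we have $t=\pi+\sigma^q$, where $\sigma\in\OO_w$ and $\gamma=w(\pi)$ is the least positive element of $wF$. Consider a solution of \eqref{E:additive} with $c,h_0,\dots,h_B\in\OO_w$, and suppose that $\mu=\min_iw(z_i)$ is negative. Then $\mu\leq-\gamma$. We have
\[
\sum_{i=0}^Bt^iz_i^{\,q}=\sum_{j=0}^B\pi^j\zeta_j^{\,q},\qquad\text{where }\ \zeta_j=\sum_{i=j}^B\binom ij\sigma^{i-j}z_i .
\]
This substitution is unitriangular over $\OO_w$, so $\min_jw(\zeta_j)=\mu$. For $0<j<q$, the element $j\gamma$ is not divisible by $q$ in $wF$, by the minimality of $\gamma$. Hence the nonzero terms $\pi^j\zeta_j^{\,q}$ have distinct values. The left side of \eqref{E:additive} therefore has value at most
\[
(q-2)\gamma+q\mu\;\leq\;\mu-\gamma .
\]
The right side has value at least $\mu$, which is a contradiction.
\end{proof}

The next lemma supplies the solutions that we need. For $i_1,\dots,i_N\in\nat$ we write $[i_1,\dots,i_N]=\sum_{j=1}^Ni_jq^{N-j}$.

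\begin{lem}\label{L:telescope}
Let $N\geq1$ and $i_1,\dots,i_N\in\{0,\dots,B-1\}$. Let $h_0,\dots,h_{B-1}\in F$ and $g_1,\dots,g_N\in F$ be such that $g_j^{\,q^j}=h_{i_j}$ for $1\leq j\leq N$. Then there exist $z_0,\dots,z_B\in F$ with $z_B=g_1\cdots g_N$ and
\[
\sum_{i=0}^Bt^iz_i^{\,q}\;=\;t^{Bq^N}t^{[i_1,\dots,i_N]}+\sum_{i=0}^{B-1}h_iz_i .
\]
\end{lem}
\begin{proof}
Set $i_0=B$ and $e_0=0$. For $0\leq j\leq N$, set
\[
e_{j+1}=qe_j+i_j\qquad\text{and}\qquad \nu_j=t^{e_j}(g_{j+1}\cdots g_N)^{q^j}.
\]
For $1\leq j\leq N$ we have
\[
t^{i_{j-1}}\nu_{j-1}^{\,q}=t^{e_j}(g_j\cdots g_N)^{q^j}=h_{i_j}\nu_j .
\]
Moreover $t^{i_N}\nu_N^{\,q}=t^{e_{N+1}}$, and $e_{N+1}=Bq^N+[i_1,\dots,i_N]$. Let $z_i$ be the sum of the $\nu_j$ over all $j\in\{0,\dots,N\}$ with $i_j=i$. Then $z_B=\nu_0=g_1\cdots g_N$. As the $q$th power map is additive, adding the $N+1$ identities gives the equation.
\end{proof}

We denote by $P(F)$ the set of pairs $(x^{p^j},x)$ with $x\in F$ and $j\in\nat$.

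\begin{prop}\label{P:polynomials}
Assume that $P(F)$ is existentially definable. For every $r\geq1$ there is a diophantine family of sets $D_r(t;u)$, indexed by $t\in F$ and $u=(u_1,\dots,u_r)\in F^r$, with the following properties:
\begin{enumerate}[$(1)$]
\item $\ff_p[u_1,\dots,u_r]\subseteq D_r(t;u)$.
\item If $t$ is a coordinate at $w$ and $u_1,\dots,u_r\in\OO_w$, then $D_r(t;u)\subseteq\OO_w$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $k$ so large that $rkp\leq p^k-2=B$. Define
\begin{align*}
S_0&=\{0,1\}\cup\big\{x^{ip^j}\mid x\in\{t,u_1,\dots,u_r\},\ 1\leq i\leq B,\ j\in\nat\big\},\\
S_1&=S_0\cdot W_t(S_0),\\
D_r(t;u)&=W_t(S_1).
\end{align*}
By the assumption on $P(F)$, the condition $f\in D_r(t;u)$ is existential in $(f,t,u)$. Property $(2)$ follows by applying Lemma~\ref{L:bounded} twice.

For $N\geq1$, let $M_N$ be the $\ff_p$-span of the elements $t^{[i_1,\dots,i_N]}$ with $0\leq i_j<B$. We first show that $M_N\subseteq W_t(S_0)$. Set $h_i=t^{iq^N}\in S_0$ for $0\leq i\leq B$. Given $i_1,\dots,i_N$, apply Lemma~\ref{L:telescope} with $g_j=t^{i_jq^{N-j}}$. Then $z_B=t^{[i_1,\dots,i_N]}$, and the first term on the right side in that lemma equals $h_Bz_B$. So we have a solution of \eqref{E:additive} with $c=0$. The $h_i$ depend only on $N$, and we obtain $M_N\subseteq W_t(S_0)$ by taking linear combinations. As $1\in M_N$, it follows that
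\[
S_0\subseteq S_1\qquad\text{and}\qquad t^{Bq^N}M_N\subseteq S_1 .
\]

Now consider $f\in\ff_p[u_1,\dots,u_r]$. Choose $n\geq1$ such that $f$ is an $\ff_p$-linear combination of monomials in $u$ with all exponents less than $q^n$. Enumerate the elements $u_s^{p^\lambda}$, for $1\leq s\leq r$ and $0\leq\lambda<k$, as $y_0,\dots,y_{rk-1}$. Set $N=rkn$ and
\[
h_{\rho p+a}=y_\rho^{\,aq^{(\rho+1)n}}\qquad\text{for } 0\leq\rho<rk,\ 0\leq a<p .
\]
Set $h_i=0$ for $rkp\leq i\leq B$. All $h_i$ lie in $S_0$, and $h_B=0$.

By expanding its exponents in base $p$, we write any of the monomials in question as
\[
\prod_{\rho=0}^{rk-1}\ \prod_{l=1}^{n}\ y_\rho^{\,a_{\rho,l}\,q^{n-l}}\qquad\text{with } 0\leq a_{\rho,l}<p .
\]
For $j=\rho n+l$, let $g_j$ be the factor with index $(\rho,l)$, and let $i_j=\rho p+a_{\rho,l}<B$. Then $g_j^{\,q^j}=h_{i_j}$. By Lemma~\ref{L:telescope}, equation \eqref{E:additive} has a solution in which $z_B$ is the given monomial and $c\in t^{Bq^N}M_N$. The $h_i$ do not depend on the monomial. Hence there is a solution with $z_B=f$ and $c\in t^{Bq^N}M_N\subseteq S_1$. This proves $(1)$.
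\end{proof}

\begin{cor}\label{C:integral}
Assume that $P(F)$ is existentially definable. For every $r\geq1$ there is a diophantine family of sets $I(t;u)$, indexed by $t\in F$ and $u\in F^r$, with the following properties:
\begin{enumerate}[$(1)$]
\item $I(t;u)$ contains every element of $F$ which is integral over $\ff_p[u_1,\dots,u_r]$.
\item If $t$ is a coordinate at $w$ and $u_1,\dots,u_r\in\OO_w$, then $I(t;u)\subseteq\OO_w$.
\end{enumerate}
\end{cor}
\begin{proof}
Set $I(t;u)=\{0\}\cup\{x\in F^\times\mid x\in D_{r+1}(t;u,x^{-1})\}$. If $x\neq0$ is integral over $\ff_p[u]$, then $x\in\ff_p[u,x^{-1}]$, which gives $(1)$. In the situation of $(2)$, suppose that $x\in I(t;u)\setminus\OO_w$. Then $x^{-1}\in\OO_w$, whence $x\in D_{r+1}(t;u,x^{-1})\subseteq\OO_w$, a contradiction.
\end{proof}

\section{Function fields of positive characteristic}

The hypothesis of Corollary~\ref{C:integral} is supplied by the following result; see \cite[Section 5]{ES17}, \cite[Corollary 4.5]{Daa25a}, or the summary in \cite[Theorem 8.6]{BDD}.

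\begin{thm}[Eisentr\"ager--Shlapentokh, Daans]\label{T:Frobenius}
If $F$ is a function field in one variable over any field of characteristic $p>0$, then $P(F)$ is existentially definable.
\end{thm}

\begin{lem}\label{L:coordinates}
Let $F/L$ be a function field in one variable of characteristic $p>0$. There is a finite subset of $F$ which contains a coordinate at every prime divisor of $F/L$.
\end{lem}
\begin{proof}
Let $F'$ be a compositum of $F$ with an algebraic closure $\ovl L$ of $L$. The field $F'$ is imperfect and $\ovl L$ is perfect, so some $t\in F$ is not a $p$th power in $F'$. Then $F'/\ovl L(t)$ is finite and separable. At all but finitely many prime divisors of $F'/\ovl L$, the element $t$ has no pole and this extension is unramified. At these, $t-\tau$ is a uniformiser, where $\tau\in\ovl L$ is the residue of $t$. Hence $t$ is a coordinate at all but finitely many prime divisors of $F/L$. We add a uniformiser for each of the remaining ones.
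\end{proof}

For the rest of this section, let $K$ be a field of finite transcendence degree over $\ff_p$, and let $F/K$ be finitely generated of transcendence degree $d\geq1$. We fix a non-empty finite tuple $s$ in $K$ such that $K/\ff_p(s)$ is algebraic. Let $\widetilde K$ be the relative algebraic closure of $K$ in $F$. By Theorem~\ref{T:Frobenius}, applied to $F/K_1$, the sets $I(t;u)$ of Corollary~\ref{C:integral} are available in $F$.

Given a transcendence basis $x=(x_1,\dots,x_d)$ of $F/K$, let $\mathcal V_x$ be the set of valuations which are prime divisors of $F/K_j$ for some $j$. By Lemma~\ref{L:coordinates} there is a finite set $\Theta_x\subseteq F$ containing a coordinate at every $v\in\mathcal V_x$. If $d=1$, then $K_1=K$, and we choose $\Theta_x$ independently of $x$.

\begin{prop}\label{P:constants}
The field $\widetilde K$ is existentially definable in $F$.
\end{prop}
\begin{proof}
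Fix a transcendence basis $x$, and consider the diophantine set $C=\bigcap_{t\in\Theta_x}I(t;s)$. It is contained in $\OO_v$ for all $v\in\mathcal V_x$. Its elements are therefore algebraic over each $K_j$, and $C\subseteq\widetilde K$ by Lemma~\ref{L:Kj}. On the other hand, $C$ contains the integral closure of $\ff_p[s]$ in $F$, whose fraction field is $\widetilde K$. Hence $\widetilde K$ is the set of quotients of elements of $C$.
\end{proof}

\begin{lem}\label{L:scaling}
Let $u\in F^d$, and let $\Theta\subseteq F$ be non-empty. Every $f\in F$ which is integral over $K[u]$ lies in $\widetilde K\cdot\bigcap_{t\in\Theta}I(t;s,u)$.
\end{lem}
\begin{proof}
The element $f$ is integral over $\ff_p(s)[u]$. Hence $bf$ is integral over $\ff_p[s,u]$ for some nonzero $b\in\ff_p[s]$. Then $bf\in I(t;s,u)$ for every $t\in F$.
\end{proof}

\begin{thm}\label{T:charp}
Let $K$ have positive characteristic and finite transcendence degree, and let $F/K$ be finitely generated. The valuation rings of the $r$-divisors of $F/K$, for all $r$, are uniformly existentially definable.
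\end{thm}
\begin{proof}
We may assume that $d\geq1$. By Proposition~\ref{P:constants}, the sets $\widetilde K\cdot I(t;s,u)$ with $t\in F$ and $u\in F^d$ form a diophantine family. We show that it captures every flag $w$, so that Proposition~\ref{P:reduction} applies.

Let $A\subseteq\OO_w$ be a finitely generated $K$-algebra. By Noether normalisation, $A$ is integral over $K[u]$ for some $u\in A^d$. Let $t$ generate $\mfm_w$. Lemma~\ref{L:scaling} and Corollary~\ref{C:integral} give $A\subseteq\widetilde K\cdot I(t;s,u)\subseteq\OO_w$.
\end{proof}

\begin{thm}\label{T:rings}
Let $F/K$ be as in Theorem~\ref{T:charp}. Every integrally closed finitely generated $K$-algebra $R$ with fraction field $F$ is existentially definable in $F$. If $F/K$ has transcendence degree $1$, then these rings are uniformly existentially definable.
\end{thm}
\begin{proof}
Again we may assume that $d\geq1$. By Noether normalisation, $R$ is the integral closure of $K[x]$ in $F$ for some transcendence basis $x$. We claim that
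\[
R=\widetilde K\cdot\bigcap_{t\in\Theta_x}I(t;s,x).
\]
This implies both statements, since $\Theta_x$ does not depend on $x$ when $d=1$.

The inclusion from left to right is Lemma~\ref{L:scaling}. For the other one, consider a prime $\mfp$ of $R$ of height one. By going-down, $\mfp\cap K[x]$ is generated by an irreducible polynomial. If $x_j$ occurs in this polynomial, then $K_j\subseteq R_\mfp$. Hence $R_\mfp=\OO_v$ for some $v\in\mathcal V_x$, and by Corollary~\ref{C:integral} the right side is contained in $R_\mfp$. As $R$ is the intersection of these localisations, the claim follows.
\end{proof}

\section{Large base fields}

In this section the characteristic is arbitrary. We begin with four preparatory lemmas, in which $F/K$ is finitely generated of transcendence degree $d\geq1$.

\begin{lem}\label{L:rootless}
Assume that $K(\sqrt{-1})$ is not algebraically closed. There exists $n\geq2$ such that, for every finite extension $M/K$, some monic polynomial of degree $n$ over $M$ has no root in $M$.
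\end{lem}
\begin{proof}
There is a finite extension $K'$ of $K(\sqrt{-1})$ which has a purely inseparable or a cyclic extension of some prime degree $\ell$. Every finite extension of $K'$ then has an extension of degree $\ell$. This is clear in the inseparable case, and in the cyclic case it follows from \cite[Theorem 2]{Wha57}; see \cite[Proposition 2.1]{Daa25b}.

Let $m=\max\{\ell,[K':K]\}$. A finite extension $M/K$ either contains $K'$ or is properly contained in $MK'$. In both cases there is a monic irreducible polynomial over $M$ of degree between $2$ and $m$. A power of it has degree $n=m!$.
\end{proof}

\begin{lem}\label{L:fixedpoint}
Assume that $K$ is large. There is a diophantine set $C\subseteq F^\times$, consisting of elements algebraic over $K$, with the following property. For every finite-dimensional $K$-vector space $V$ and every polynomial map $\Phi\colon V\to V$, there exist $\varepsilon\in C\cap K$ and $\xi\in V$ with $\xi=\varepsilon\,\Phi(\xi)$.
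\end{lem}
\begin{proof}
Fix a transcendence basis of $F/K$, and let $F_j$ be a compositum of $F$ with an algebraic closure $\ovl{K_j}$ of $K_j$. Choose an odd number $\nu$, not divisible by the characteristic, such that $(\nu-1)/2$ exceeds the genus of every $F_j/\ovl{K_j}$. Set
\[
C=\{\varepsilon\in F^\times\mid\exists y\in F: y^2+y=\varepsilon^\nu\}.
\]
The curve $Y^2+Y=X^\nu$ has geometric genus $(\nu-1)/2$, so its function field over $\ovl{K_j}$ does not embed into $F_j$. Hence the elements of $C$ are algebraic over every $K_j$, and thus over $K$ by Lemma~\ref{L:Kj}.

Consider the system $\xi=\varepsilon\,\Phi(\xi)$, $y^2+y=\varepsilon^\nu$, $\varepsilon\neq0$, written in a basis of $V$. By Hensel's Lemma it has a solution in $K[\![T]\!]$ with $\varepsilon=T$. Since $K$ is large, it is existentially closed in $K(\!(T)\!)$ by \cite[Proposition 1.1]{Pop96}. Hence the system has a solution in $K$.
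\end{proof}

For $\pi\in F$ we define the diophantine set
\[
\mathsf T(\pi)=\{2x+\pi y\mid x,y\in F,\ x^2+\pi xy-\pi y^2=1\}.
\]

\begin{lem}\label{L:Pell}
For every $m\geq1$, the set $\mathsf T(\pi)$ contains the value at $\pi$ of a monic polynomial of degree $m$ with integer coefficients. If $w$ is a valuation on $F$ with $w(\pi)>0$ and $w(\pi)\in wF\setminus2wF$, then $\mathsf T(\pi)\subseteq\OO_w$.
\end{lem}
\begin{proof}
Consider the quadratic algebra $F[\eta]$ with $\eta^2=\pi\eta+\pi$. Then $\mathsf T(\pi)$ is the set of traces of its elements of norm $1$. One such element is $1+\eta$. The traces $a_m$ of its powers satisfy $a_0=2$, $a_1=\pi+2$ and $a_{m+1}=(\pi+2)a_m-a_{m-1}$. This gives the first statement.

Now let $x^2+\pi xy-\pi y^2=1$. The values $w(x^2)$ and $w(\pi y^2)$ are distinct, and $w(\pi xy)$ is greater than their minimum. So this minimum is $0$. Hence $x$ and $(\pi y)^2$ lie in $\OO_w$, and so does $2x+\pi y$.
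\end{proof}

\begin{lem}\label{L:Noether}
Let $w$ be a flag of $F/K$. Every finitely generated $K$-subalgebra of $\OO_w$ is contained in a $K$-subalgebra $A\subseteq\OO_w$ which is finite over $K[\pi_1,\dots,\pi_d]$, for certain $\pi_1,\dots,\pi_d\in A\cap\mfm_w$ whose values form a basis of $wF$.
\end{lem}
\begin{proof}
Let $e_1>\dots>e_d>0$ be the standard basis of $wF=\zz^d$. Let $A$ be obtained from the given algebra by adjoining elements $\tau_i$ with $w(\tau_i)=e_i$. Let $\mfp_i$ be the prime ideal consisting of $0$ and of all nonzero $a\in A$ for which one of the first $i$ coordinates of $w(a)$ is nonzero. Then $0\subsetneq\mfp_1\subsetneq\dots\subsetneq\mfp_d$ and $\dim A=d$. By Noether normalisation for chains of ideals \cite[Chapter V, \S3.1, Theorem 1]{Bou}, the algebra $A$ is finite over a polynomial ring $K[x_1,\dots,x_d]$ with $x_i\in\mfp_i$.

Fix finitely many module generators $b_l$. Let $U_m$ be the $K$-span of the elements $x^\beta b_l$ with total degree $|\beta|\leq m$. Choose $M\geq2$ such that all $\tau_ib_l$ lie in $U_{M-1}$, and set $\pi_i=\tau_i+x_i^M$. Since $Mw(x_i)>e_i$, we have $w(\pi_i)=e_i$. If $x^\beta=x_i^Mx^{\beta'}$, then
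\[
x^\beta b_l=\pi_i\,x^{\beta'}b_l-x^{\beta'}\tau_ib_l\in\pi_iU_{|\beta|-1}+U_{|\beta|-1}.
\]
By induction on $|\beta|$, the finitely many $x^\beta b_l$ with all $\beta_i<M$ generate $A$ as a module over $K[\pi_1,\dots,\pi_d]$.
\end{proof}

\begin{thm}\label{T:large}
Let $K$ be finitely generated over a large field $K_0$ such that $K_0(\sqrt{-1})$ is not algebraically closed, and let $F/K$ be finitely generated. The valuation rings of the $r$-divisors of $F/K$, for all $r$, are uniformly existentially definable.
\end{thm}
\begin{proof}
As every $r$-divisor of $F/K$ is one of $F/K_0$, we may assume that $K=K_0$, and that $F/K$ has transcendence degree $d\geq1$. Take $n$ from Lemma~\ref{L:rootless} and $C$ from Lemma~\ref{L:fixedpoint}, and set $k=n^{d+1}$.

We define a diophantine family whose parameters are a tuple $\pi\in F^d$ and the coefficients of a monic polynomial $g\in F[T]$ of degree $n$. Let $Q$ be the form of degree $k$ obtained from $Q^g_{d+1}$ by setting all but the first $2^d+1$ variables equal to $0$. We use variables $z_{\alpha,\delta}$ indexed by the set
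\[
J=\{0,\dots,k-1\}^d\times\{0,1\}^d,
\]
and we write $z_\alpha$ for the tuple $(z_{\alpha,\delta})_\delta$ of length $2^d$. With further variables $y=(y_1,\dots,y_d)$ and multi-index notation, set
\[
G(z)=\sum_\alpha\pi^\alpha\,Q(1,z_\alpha),\qquad
H(y,z)=\sum_{(\alpha,\delta)\in J}\pi^\alpha\,y^{2\alpha+\delta}\,z_{\alpha,\delta}.
\]
Let $D$ be the set of all $f\in F$ for which there exist $\varepsilon\in C$, $z\in F^J$ and $y_i\in\mathsf T(\pi_i)$, for $1\leq i\leq d$, such that
\begin{equation}\label{E:large}
\varepsilon\,f\,G(z)=H(y,z).
\end{equation}
By Proposition~\ref{P:reduction}, it suffices to show that the family of these sets $D$ captures every flag $w$.

Let $A\subseteq\OO_w$ be a finitely generated $K$-algebra. Since $Fw/K$ is finite, we can choose $g\in\OO_w[T]$ monic of degree $n$ such that $\ovl g$ has no root in $Fw$. We enlarge $A$ so that it contains the coefficients of $g$ and is finite over $K[\pi_1,\dots,\pi_d]$, with $\pi$ as in Lemma~\ref{L:Noether}. We claim that $A\subseteq D\subseteq\OO_w$ for these parameters.

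Consider a solution of \eqref{E:large}. For each $\alpha$, let $\mu_\alpha$ be the minimum of $0$ and the values $w(z_{\alpha,\delta})$. By Lemma~\ref{L:forms}, the summand of $G(z)$ with index $\alpha$ has value $w(\pi^\alpha)+k\mu_\alpha$. These values lie in distinct classes modulo $k\,wF$, so $G(z)\neq0$. By Lemma~\ref{L:Pell} we have $y_1,\dots,y_d\in\OO_w$. Therefore
\[
w(G(z))=\min_\alpha\big(w(\pi^\alpha)+k\mu_\alpha\big)\leq\min_\alpha\big(w(\pi^\alpha)+\mu_\alpha\big)\leq w(H(y,z)).
\]
As $w(\varepsilon)=0$, we get $f\in\OO_w$. Thus $D\subseteq\OO_w$.

Now let $f\in A$. Fix finitely many generators $b_l$ of $A$ as a $K[\pi]$-module. Let $R_m$ be the space of polynomials in $\pi$ over $K$ of degree at most $m$ in each variable, and set $V_m=\sum_lR_mb_l$. If $c$ is such that all $b_lb_{l'}$ lie in $V_c$, then $V_mV_{m'}\subseteq V_{m+m'+c}$ for all $m,m'$. The polynomial $fG(z)$ has degree at most $k$ and coefficients in $A$. Hence there is a constant $c'$ such that, for every $m$, it defines a polynomial map of $K$-vector spaces $V_m^J\to V_{km+c'}$. We fix $m\geq\max\{1,c'\}$, so that this map takes values in $V_{2km}$.

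By Lemma~\ref{L:Pell}, we can choose $y_i\in\mathsf T(\pi_i)$ monic of degree $m$ in $\pi_i$. For $0\leq j<2k$, the polynomial $\pi_i^{\lfloor j/2\rfloor}y_i^{\,j}$ is monic of degree $jm+\lfloor j/2\rfloor$. These degrees start at $0$ and increase in steps of at most $m+1$. Multiplying by $1,\pi_i,\dots,\pi_i^m$, we thus obtain monic polynomials in $\pi_i$ of every degree from $0$ to $2km$. Taking products over $i$ gives
\[
R_{2km}\subseteq\sum_{(\alpha,\delta)\in J}\pi^\alpha y^{2\alpha+\delta}R_m .
\]
It follows that $V_{2km}\subseteq H(y,V_m^J)$. Hence there is a $K$-linear map $\sigma\colon V_{2km}\to V_m^J$ with $H(y,\sigma(\xi))=\xi$ for all $\xi\in V_{2km}$.

We apply Lemma~\ref{L:fixedpoint} to the polynomial map $\Phi(\xi)=fG(\sigma(\xi))$ on $V_{2km}$. It yields $\varepsilon\in C$ and $\xi\in V_{2km}$ with
\[
\varepsilon f\,G(\sigma(\xi))=\xi=H(y,\sigma(\xi)).
\]
This is a solution of \eqref{E:large}, so $f\in D$.
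\end{proof}

\section{Finitely generated fields of characteristic zero}

We write $\pf{c_1,\dots,c_m}$ for the Pfister form $\bigotimes_{i=1}^m\langle1,-c_i\rangle$. We need the following local-global principle, which rests on \cite{Kat86,Jan16,KS12}.

\begin{thm}\label{T:LGP}
Let $a,b$ be nonzero integers such that $\pf{b,a}$ is isotropic over $\rr$ and over $\qq_p$ for all primes $p$ dividing $2a$. Let $E/\qq$ be finitely generated of transcendence degree $d$, and let $c_1,\dots,c_d\in E^\times$ be such that $\psi=\pf{c_1,\dots,c_d,b,a}$ is anisotropic. Then $\psi$ is anisotropic over $E_u$ for some valuation $u$ on $E$ which has positive residue characteristic or is a prime divisor of $E/\qq$.
\end{thm}
\begin{proof}
For $d=0$ this is the Hasse--Minkowski Theorem. For $d=1$ it is \cite[Corollary 7.5]{BDD}, as $\psi$ is totally indefinite. For $d\geq2$ it is \cite[Proposition 3.4~(1)]{DP23}, since the hypothesis on $a$ and $b$ makes $\psi$ a $\qq$-nice form in the sense of \cite[Definition 3.3]{DP23}.
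\end{proof}

Let $p_1,p_2$ be distinct odd primes, and let $a\in\zz$ be a quadratic non-residue modulo both. The quaternion algebra over $\qq$ ramified exactly at $p_1$ and $p_2$ is split by $\qq(\sqrt a)$. Its norm form is therefore $\pf{b,a}$ for some $b\in\zz$. The pair $(a,b)$ satisfies the hypothesis of Theorem~\ref{T:LGP}, and $b$ has odd order at $p_1$ and at $p_2$.

For a field $E\supseteq\qq$, let $\mathcal U(E)$ be the set of valuations $u$ on $E$ such that $u(p_1p_2)>0$ and $\ovl a$ is not a square in $Eu$.

\begin{cor}\label{C:LGP}
With this notation, let $E/\qq$ be finitely generated of transcendence degree $d$. If $\pf{c_1,\dots,c_d,b,a}$ is anisotropic for some $c_1,\dots,c_d\in E^\times$, then $\mathcal U(E)\neq\emptyset$.
\end{cor}
\begin{proof}
We argue by induction on $d$. Take $u$ as in Theorem~\ref{T:LGP}. Suppose first that $u$ has residue characteristic $p>0$. Then $\pf{b,a}$ is anisotropic over the henselisation of $\qq$ at $p$, so $p\in\{p_1,p_2\}$. Moreover $a$ is not a square in $E_u$, so $\ovl a$ is not a square in $Eu$. Thus $u\in\mathcal U(E)$.

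Otherwise $u$ is a prime divisor of $E/\qq$. After permuting the $c_i$, multiplying them by squares and using $\pf{c,c'}\simeq\pf{-cc',c'}$, we may assume that $c_1,\dots,c_{d-1}\in\OO_u^\times$. By Hensel's Lemma, $\pf{\ovl c_1,\dots,\ovl c_{d-1},b,a}$ is anisotropic over $Eu$. By induction $\mathcal U(Eu)$ is non-empty, and the composition of $u$ with any of its elements lies in $\mathcal U(E)$.
\end{proof}

\begin{thm}\label{T:Q}
Let $K$ be finitely generated over $\qq$, and let $F/K$ be finitely generated. The valuation rings of the $r$-divisors of $F/K$, for all $r$, are uniformly existentially definable.
\end{thm}
\begin{proof}
We may assume that $K=\qq$ and that $F$ has transcendence degree $d\geq1$. We verify the hypothesis of Proposition~\ref{P:reduction}. Let $w$ be a flag of $F/\qq$, and let $A=\qq[x_1,\dots,x_n]\subseteq\OO_w$.

Choose distinct odd primes $p_1,p_2$ which split completely in the number field $Fw$ and above which $\ovl x_1,\dots,\ovl x_n$ are integral. Take $a$ and $b$ as above, and set $P=p_1p_2$. Let $w_i$ be the composition of $w$ with a valuation of $Fw$ above $p_i$. Then $Fw_i=\ff_{p_i}$ and $\mfm_{w_i}=P\OO_{w_i}$, and $w_i\in\mathcal U(F)$. With $A_i=\zz_{(p_i)}[x_1,\dots,x_n]$ we have
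\[
A_i\subseteq\OO_{w_i}\subseteq\OO_w\qquad\text{and}\qquad A=A_1\cdot A_2 .
\]

Choose $c_1,\dots,c_d\in F^\times$ whose values form a basis of $wF$, and set $\psi=\pf{c_1,\dots,c_d,b,a}$. The values of $c_1,\dots,c_d,b$ are independent in $w_iF/2w_iF$, and $\ovl a$ is not a square in $Fw_i$. Hence $\psi$ is anisotropic over $F_{w_i}$. Consider the set
\[
S=\big\{x\in F\mid\psi\text{ is isotropic over }F\big(\sqrt{a+P^2x^4}\big)\big\}.
\]
Here $a+P^2x^4\neq0$, because $w_1(P^2x^4)\neq0$. We have $x\in S$ if and only if there are vectors $y,z$ over $F$, not both zero, which are orthogonal for $\psi$ and satisfy $\psi(y)+(a+P^2x^4)\psi(z)=0$. So $S$ belongs to a diophantine family with parameters $a,b,P,c_1,\dots,c_d$. Let $R=\bigcap_{u\in\mathcal U(F)}\OO_u$. We claim that
\begin{equation}\label{E:sandwich}
R\subseteq S\subseteq\OO_{w_1}\cap\OO_{w_2}.
\end{equation}

If $w_i(x)<0$, then $w_i(P^2x^4)<0$. Hence $a+P^2x^4$ is a square in $F_{w_i}$, and $x\notin S$. Now let $x\in R$ and $E=F(\sqrt{a+P^2x^4})$. Any $u\in\mathcal U(E)$ would restrict to an element of $\mathcal U(F)$. Then $u(x)\geq0$, and $\ovl a$ would be a square in $Eu$, which is absurd. So $\mathcal U(E)=\emptyset$, and $x\in S$ by Corollary~\ref{C:LGP}. This proves \eqref{E:sandwich}.

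Fix $i\in\{1,2\}$. Subtracting integers from the $x_j$, we obtain generators $x'_1,\dots,x'_n\in\mfm_{w_i}$ of the $\zz_{(p_i)}$-algebra $A_i$. Lemma~\ref{L:forms} applies to $g=T^2-a$ and every $u\in\mathcal U(F)$. Set
\[
m=Q^g_{n+1}(p_i,x_1',\dots,x_n',0,\dots,0)\qquad\text{and}\qquad e_i=\frac{m^2}{m^2-a}.
\]
For $u\in\mathcal U(F)$ we have $u(e_i)=2\max\{0,u(m)\}$. Hence $e_i\in R$. Moreover $u(e_i)>0$ holds if and only if $p_i,x'_1,\dots,x'_n\in\mfm_u$, and in that case $A_i\subseteq\OO_u$. In particular $e_i\in\mfm_{w_i}$.

Let $f\in A_i$ and $\lambda=(1-af^2)^{-1}$. For $u\in\mathcal U(F)$ we have $u(\lambda)=2\max\{0,-u(f)\}$. Thus $\lambda,f\lambda\in R$, and $\min\{u(\lambda),u(e_i)\}=0$ for every such $u$. By Lemma~\ref{L:forms}, the element $h=\lambda^2-ae_i^2$ is a unit of $R$. Therefore
\[
f=\frac{f\lambda^2/h}{1+e_i\,(ae_i/h)}\in L_{e_i}(R).
\]
With \eqref{E:sandwich} we obtain $A_i\subseteq L_{e_i}(S)\subseteq\OO_{w_i}$. We conclude that
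\[
A\subseteq L_{e_1}(S)\cdot L_{e_2}(S)\subseteq\OO_w .
\]
The set in the middle belongs to a diophantine family which depends neither on $w$ nor on $A$.
\end{proof}

\end{document}
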